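\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
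\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\an}{\mathrm{an}}

\title{Limits of arbitrary degenerations in tropical and toroidal compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffin, Levinson, Ramadas and Silversmith computed the limit cycle of a codimension-$r$ family $X$ in a tropical compactification, assuming that $\Trop(X)$ meets the $r$-skeleton of the fan in finitely many interior points. We remove this hypothesis. For every family, in every characteristic, we compute the whole limit cycle from initial degenerations, and the multiplicities of irreducible boundary strata from $\Trop(X)$. For reducible strata we determine exactly which linear combinations of multiplicities depend only on $\Trop(X)$. A local version of the formula holds on toroidal embeddings, including $\overline{\mathcal M}_{g,n}$.

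We then pass from cycles to schemes. When the limit is supported on boundary strata, we give a criterion for it to be reduced, in terms of the connectedness of the intersections of $\Trop(X)$ with cones.
\end{abstract}

\maketitle

\section{Introduction}

We study the limit of a one-parameter family of subvarieties of a stratified variety, first as a cycle and then as a scheme. Part \ref{part:cycle}, summarized in Section \ref{sec:introcycle}, extends the main theorem of Griffin--Levinson--Ramadas--Silversmith \cite{GLRS} to all families and to toroidal ambient spaces. Part \ref{part:scheme}, summarized in Section \ref{sec:introscheme}, shows that the scheme structure of the limit is governed by a different tropical feature, namely connectedness.

\subsection{Background: Tropical formulas for limit cycles}\label{sec:introbackground}
Let $K$ be a field with a real valuation, valuation ring $R$ and residue field $\kk$, of any characteristics. Flat limits commute with extension of valued fields, so we assume that $K$ is complete and algebraically closed, with value group $\R$. Superscripts $K$ and $R$ indicate the base of a scheme.

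Let $\bfT$ be a torus over $\kk$ with cocharacter lattice $N$, and let $\Sigma$ be a fan in $N_\R$. Write $Y_\Sigma$ for its toric variety, and $\Sigma_r$ for the union of its cones of dimension at most $r$. A cone $\tau$ has an orbit $Y_\tau$, an affine chart $U_\tau$ and a linear span $L_\R(\tau)$. Both projections $\bfT\to Y_\tau$ and $N_\R\to N_\R/L_\R(\tau)$ are denoted by $\rho_\tau$. For a closed subscheme $X\subseteq\bfT^K$ of pure dimension $d$, let $\X$ be its closure in $Y_\Sigma^R$. We write $\overline X$ for the generic fiber of $\X$, and call the special fiber $X_0$ the \emph{limit} of $X$.

Dickenstein--Feichtner--Sturmfels \cite[Thm. 2.2]{DFS}, for projective space, and Katz \cite[Thm. 10.1]{Katz}, for smooth toric varieties, computed $[X_0]$ when $\Trop(X)$ is in general position with respect to $\Sigma$. In \cite{GLRS} the ambient space is a tropical compactification $\Mbar\subseteq Y_\Sigma$ in the sense of Tevelev \cite{Tev}. The characteristic is zero, the fan is smooth, and the strata $\Mbar_\sigma$ are irreducible and generically reduced. The family $X$ has codimension $r$, and it is assumed that
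\begin{equation}\label{eq:oldhyp}
\Trop(X)\cap\Sigma_r\text{ is finite and disjoint from }\Sigma_{r-1}.
\end{equation}
The main theorem of \cite{GLRS} then says that $[X_0]$ is a sum of codimension-$r$ strata. The coefficient of $[\Mbar_\sigma]$ is a sum of local multiplicities at the points of $\Trop(X)\cap\sigma$. Both halves of \eqref{eq:oldhyp} already fail for conics.

\begin{ex}\label{ex:conics}
Let $Y_\Sigma=\PP^2$, $\sigma=\R_{\ge0}\times\{0\}$ and $\val(t)=1$. The curve $x^2+t(1+y)x+t^3=0$ degenerates to twice the boundary line $x=0$, but its tropicalization meets $\sigma$ in the segment $[1,2]\times\{0\}$. The curve $x(1+y)+t=0$ has the origin in its tropicalization. Its limit is the sum of a boundary line and the line $y=-1$.
\end{ex}

\subsection{Part \ref{part:cycle}: The limit cycle}\label{sec:introcycle}
Let $[X_0]_\tau$ be the cycle on $Y_\tau$ formed by the terms of $[X_0]$ whose generic points lie in $Y_\tau$. Thus $[X_0]$ is the sum of the closures of the cycles $[X_0]_\tau$.

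\begin{thmx}\label{thm:A}
For every fan $\Sigma$, every pure-dimensional closed subscheme $X\subseteq\bfT^K$ and every $\tau\in\Sigma$,
\[
[X_0]_\tau=\sum_{\Gamma\in\relint(\tau)}(\rho_\tau)_*[\init_\Gamma X],
\qquad
\Trop([X_0]_\tau)=\sum_{\Gamma\in\relint(\tau)}(\rho_\tau)_*\Star_\Gamma\Trop(X).
\]
The nonzero terms come exactly from the finitely many $\Gamma$ that lie on a facet of $\Trop(X)$ on which $\rho_\tau$ is injective.
\end{thmx}

Now let $\M\subseteq\bfT$ be a subvariety of pure dimension $m$, and let $\Sigma$ be any fan with support $\Trop(\M)$. Write $m_\zeta$ for the weight of a facet $\zeta$. Let $\Mbar$ be the closure of $\M$ in $Y_\Sigma$, and put $\M_\sigma=\Mbar\cap Y_\sigma$ and $\Mbar_\sigma=\Mbar\cap\overline{Y}_\sigma$ as schemes. One calls $\Mbar$ a \emph{tropical compactification} if $\bfT\times\Mbar\to Y_\Sigma$ is flat.

By a \emph{codimension-$r$ family in $\Mbar$} we mean a closed subscheme $X\subseteq\bfT^K$ of pure dimension $d=m-r$ such that $\Trop(X)\subseteq|\Sigma|$ and $X_0\subseteq\Mbar$ as sets. If $\kk\subseteq R$, this includes every $X\subseteq\M^K$ of pure codimension $r$. The definition also allows mixed characteristic.

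The following displacement rule is that of \cite{GLRS}. We apply it at all points of $\relint(\sigma)$, whether or not they are isolated intersection points.

\begin{definition}\label{def:i}
Let $\sigma\subseteq\zeta$ be cones of dimensions $r$ and $m$, and let $A$ be a weighted complex of dimension $d=m-r$. For $\Gamma\in\relint(\sigma)$ and a generic vector $v\in\relint(\zeta)$, put
\[
i_\Gamma(A,\sigma;\zeta)=\sum_P m_P\,[L_\Z(\zeta):L_\Z(P)+L_\Z(\sigma)].
\]
The sum is over the $d$-cells $P$ of $A\cap\zeta$ that contain $\Gamma$ and for which $\Star_\Gamma P$ meets $v+L_\R(\sigma)$.
\end{definition}

\begin{thmx}\label{thm:B}
Let $X$ be any codimension-$r$ family in $\Mbar$, and let $\sigma\in\Sigma$ have dimension $r$. Let $Z_1,\dots,Z_s$ be the irreducible components of $\M_\sigma$, and write $[X_0]_\sigma=\sum_i a_i(X)[Z_i]$.
\begin{enumerate}
\item For a facet $\zeta\supseteq\sigma$, let $m_\zeta(Z_i)$ be the weight of $\rho_\sigma(\zeta)$ in $\Trop(Z_i)$. Then
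\[
\sum_{i=1}^s a_i(X)\,m_\zeta(Z_i)=\sum_{\Gamma\in\relint(\sigma)}i_\Gamma(\Trop(X),\sigma;\zeta).
\]
\item Suppose that $\Mbar$ is a tropical compactification and $\M_\sigma$ is irreducible, possibly nonreduced. Then $\mult_\Gamma(\Trop(X),\sigma;\Sigma):=i_\Gamma(\Trop(X),\sigma;\zeta)/m_\zeta$ is independent of $\zeta$ and $v$, and
\[
[X_0]_\sigma=\Big(\sum_{\Gamma\in\relint(\sigma)}\mult_\Gamma(\Trop(X),\sigma;\Sigma)\Big)[\M_\sigma].
\]
\item The limit is supported on the closed strata of codimension $r$ if and only if $\Trop(X)\cap\Sigma_{r-1}=\emptyset$.
\end{enumerate}
\end{thmx}

Under \eqref{eq:oldhyp}, parts (2) and (3) give the main theorem of \cite{GLRS}. For the first curve of Example \ref{ex:conics}, each endpoint of the segment contributes $1$ and the other points contribute $0$.

Components of the limit other than strata are not determined by $\Trop(X)$ in general. Indeed, if $\M=\bfT$, translation by $\bfT(R)$ moves them and preserves $\Trop(X)$. For reducible strata, the equations in Theorem \ref{thm:B}(1) may have several solutions. We show that no further linear equation is available.

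\begin{thmx}\label{thm:C}
Suppose that $\kk\subseteq R$, that $\Mbar$ is a tropical compactification, and that $r\ge1$. Let $X,X'\subseteq\M^K$ range over pairs of closed subschemes of pure codimension $r$ with the same weighted tropicalization. Then the vectors $(a_i(X)-a_i(X'))_i$ span exactly
\[
\Big\{(c_i)\in\Q^s:\ \sum_i c_i\Trop(Z_i)=0\Big\}.
\]
In particular, the numbers $a_i(X)$ are all functions of $\Trop(X)$ if and only if the weighted fans $\Trop(Z_1),\dots,\Trop(Z_s)$ are linearly independent.
\end{thmx}

Finally, we dispense with the global embedding in a toric variety. Let $\zeta\subseteq N_\R$ be a cone of full dimension. Let $\varphi:\U\to U_\zeta^R$ be an \'etale morphism from an affine scheme, and let $p\in\U(\kk)$ lie over the torus-fixed point. For a face $\sigma$ of $\zeta$, the normal scheme $\varphi^{-1}(\overline Y_\sigma)\subseteq\U_\kk$ has a unique component $Z_\sigma$ through $p$. If $X\subseteq\varphi^{-1}(\bfT^K)$ is closed and pure-dimensional, the part of $X$ that specializes to $p$ has a weighted tropicalization $\Trop_p(X)\subseteq\zeta$ (Definition \ref{def:local}).

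\begin{thmx}\label{thm:D}
Let $X\subseteq\varphi^{-1}(\bfT^K)$ be any closed subscheme of pure codimension $r$, and let $\sigma$ be an $r$-dimensional face of $\zeta$. The coefficient of $[Z_\sigma]$ in the limit cycle of $X$ in $\U$ is
\[
\sum_{\Gamma\in\relint(\sigma)}i_\Gamma(\Trop_p(X),\sigma;\zeta).
\]
\end{thmx}

Limits and multiplicities are \'etale local. So Theorem \ref{thm:D} applies to every stratum of a toroidal scheme or Deligne--Mumford stack whose closure contains a zero-dimensional stratum. All strata of $\Mbar_{g,n}$ have this property. There $p$ is a maximally degenerate curve, $\varphi$ is given by the smoothing parameters of its nodes, and $\zeta$ is the cone of edge lengths on its dual graph \cite{ACP}.

\subsection{Part \ref{part:scheme}: The limit scheme}\label{sec:introscheme}
Suppose that $\Mbar$ is a tropical compactification whose closed strata are all integral and normal. Examples are complete toric varieties, wonderful compactifications of hyperplane arrangements, and $\Mbar_{0,n}$. Let $X$ be a codimension-$r$ family in $\Mbar$ without embedded points, such that $\Trop(X)\cap\Sigma_{r-1}=\emptyset$. Then $[X_0]=\sum_\sigma a_\sigma[\Mbar_\sigma]$, with $a_\sigma$ given by Theorem \ref{thm:B}. We count the empty set as connected.

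\begin{thmx}\label{thm:E}
In this situation, fix $r'>r$ and consider the following conditions.
\begin{enumerate}[(a)]
\item $X_0$ is reduced and $\overline X$ is normal.
\item Every $a_\sigma$ is $0$ or $1$, and $\Trop(X)\cap\tau\cap\Sigma_{r'}$ is connected for every $\tau\in\Sigma$.
\end{enumerate}
Then (a) implies (b). The two are equivalent if $\init_\Gamma X$ is irreducible and generically reduced for all $\Gamma\in\Trop(X)\cap\Sigma_{r'}$.
\end{thmx}

The last hypothesis holds at $\Gamma$ whenever $\Star_\Gamma\Trop(X)$ is not a sum of two nonzero balanced fans with positive integer weights. For $r'=r+1$, the criterion uses $\Trop(X)$ only near the $(r+1)$-skeleton. Some hypothesis is needed, because $\Trop(X)$ does not detect reducedness in general.

\begin{ex}
Let $c\in R$ have residue different from $0$ and $1$. In the torus of $(\PP^1)^3$, consider
\[
X=\{z=t,\ (x-t)(y-t)=ct^2\},\qquad X'=\{y=z=t\}\cup\{x=t,\ z=ct\}.
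\]
Both tropicalize to $(\R\times\{1\}\times\{1\})\cup(\{1\}\times\R\times\{1\})$ with weight $1$. Both have smooth closure and satisfy \eqref{eq:oldhyp} and (b). The limit $X_0=\{z=xy=0\}$ is reduced. The limit $X_0'$ has the same support, but it is nonreduced, since $\chi(\OO_{X'_0})=2$.
\end{ex}

\subsection{Relation of this paper to earlier work}
The proofs in \cite{Katz,GLRS} cut the family with a transverse slice and count points. We instead write both sides of Theorem \ref{thm:A} as sums over the same valuations. The tool for this, Lemma \ref{lem:val}, is a form of the nonarchimedean projection formula used in \cite{BPR,GRW}; we include a proof. As in \cite{GLRS}, the passage to tropical data uses the Sturmfels--Tevelev formula \cite{ST}. Theorem \ref{thm:B}(3) is a direct consequence of Tevelev's lemma. Over trivially valued fields, local and toroidal tropicalizations are studied in \cite{PS,Gross}.

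Proving that a limit is reduced by comparing it with the limit of the normalized family is an idea of Knutson \cite{Knu}, based on the branchvarieties of \cite{AK}. Cartwright \cite[Thm. 11]{Car} gives a reducedness criterion for initial degenerations with normal irreducible support. Eur--Fink--Larson \cite{EFL} prove that all degenerations of a wonderful variety in the permutohedral variety are reduced and Cohen--Macaulay. The new point in Theorem \ref{thm:E} is that $\Trop(X)$ controls how the components of the normalized limit are glued.

\subsection{Outline of the paper}
Section \ref{sec:bg1} collects tropical background. Theorem \ref{thm:A} is proved in Section \ref{sec:val}, Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:strata}, and Theorem \ref{thm:D} in Section \ref{sec:toroidal}. Section \ref{sec:bg2} collects facts about models with reduced special fiber, and Section \ref{sec:reduced} proves Theorem \ref{thm:E}.

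\part{The limit cycle of an arbitrary family}\label{part:cycle}

\section{Background 1: Tropical geometry and valuations}\label{sec:bg1}

\begin{notation}
Fix a splitting $\alpha\mapsto t^\alpha$ of the valuation, and write $\chi^u$ for the characters of $\bfT$. The initial degeneration $\init_\Gamma X\subseteq\bfT$ is the special fiber of the closure $\X_\Gamma$ of $t^{-\Gamma}X$ in $\bfT^R$. For a rational polyhedron $P$, let $L_\R(P)$ be the parallel linear space and let $L_\Z(P)=L_\R(P)\cap N$. For $\Gamma\in P$, put $\Star_\Gamma P=\R_{\ge0}(P-\Gamma)$.

Let $\pi$ be a homomorphism of tori; we use the same letter for the linear map. The push-forward $\pi_*[Z]$ of a prime cycle is the closure of $\pi(Z)$ times the degree of $\pi|_Z$, and is zero if the dimension drops. The push-forward of a weighted complex is the sum of the cells $\pi(P)$, with weights $m_P[L_\Z(\pi P):\pi L_\Z(P)]$, over the facets $P$ on which $\pi$ is injective.
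\end{notation}

\begin{prop}\label{prop:known}
Keep the notation of the introduction.
\begin{enumerate}
\item $\Trop(\init_\Gamma X)=\Star_\Gamma\Trop(X)$ as weighted fans.
\item $\Trop(\pi_*Z)=\pi_*\Trop(Z)$ for every pure-dimensional cycle $Z$ on a torus, over $K$ or over $\kk$.
\item $X_0$ meets $Y_\tau$ if and only if $\Trop(X)$ meets $\relint(\tau)$. If $\Trop(X)\subseteq|\Sigma|$, then $\X$ is proper over $R$.
\item If $|\Sigma|=\Trop(\M)$, then $\M_\sigma$ has pure dimension $m-\dim\sigma$, and $\Trop(\M_\sigma)=\bigcup_{\zeta\supseteq\sigma}\rho_\sigma(\zeta)$ as sets.
\end{enumerate}
\end{prop}

For (1)--(3), which include the Sturmfels--Tevelev formula and Tevelev's lemma, see \cite[Secs. 10, 11, 13]{Gub}. For (4), see \cite[Thm. 6.2.18, Prop. 6.4.7]{MS}.

The next lemma is proved for smooth fans in \cite[Sec. 3]{GLRS}. We repeat the argument, which works in general.

\begin{lem}\label{lem:flat}
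If $\Mbar$ is a tropical compactification and $\Gamma\in\relint(\sigma)$, then $\init_\Gamma\M=\rho_\sigma^{-1}(\M_\sigma)$. Hence $\rho_\sigma(\zeta)$ has weight $m_\zeta$ in $\Trop(\M_\sigma)$ for every facet $\zeta\supseteq\sigma$.
\end{lem}
\begin{proof}
The family $\{(g,y)\in\bfT\times Y_\Sigma:gy\in\Mbar\}$ is flat over $Y_\Sigma$. Over a valued field containing $\kk$, the point $t^\Gamma$ specializes to $\rho_\sigma(1)$. The fibers over these two points are $t^{-\Gamma}\M$ and $\rho_\sigma^{-1}(\M_\sigma)$. This proves the first statement, and Proposition \ref{prop:known}(1) gives the second.
\end{proof}

For $w\in\R^d$, the \emph{Gauss valuation} $\nu_w$ on $E=K(y_1,\dots,y_d)$ is given by $\nu_w(\sum c_uy^u)=\min(\val(c_u)+\langle u,w\rangle)$. The stability theorem of Grauert--Remmert says that $(E,\nu_w)$ is defectless; see \cite[Thm. 1.1]{Kuh}. Since the value group is divisible, this means the following. If $\nu$ extends $\nu_w$ to a finite extension $F$ of $E$, then the henselizations and residue fields satisfy
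\begin{equation}\label{eq:stable}
[F^h_\nu:E^h]=[\kk(\nu):\kk(\nu_w)].
\end{equation}
Recall also that $F\otimes_EE^h=\prod_\nu F_\nu^h$, the product being over all such $\nu$.

\section{Divisorial valuations: Limit cycles and initial subschemes}\label{sec:val}

A \emph{model} is a flat separated $R$-scheme of finite type whose generic fiber is pure-dimensional. Its special fiber is empty or pure of the same dimension \cite[Tag 0B2J]{Stacks}.

\begin{definition}
Let $X$ be a $K$-scheme of finite type and pure dimension $d$. A \emph{divisorial valuation} on $X$ is a real valuation $\nu$ on the residue field $K(\eta)$ of a generic point $\eta$, which extends $\val$, and whose residue field $\kk(\nu)$ has transcendence degree $d$ over $\kk$. We write $\ell_\nu$ for the length of $\OO_{X,\eta}$.
\end{definition}

A $\kk(\nu)$-point of a $\kk$-scheme of finite type defines a $d$-cycle on it. If the closure $Z$ of its image has dimension $d$, the cycle is $[\kk(\nu):\kk(Z)]\,[Z]$, and otherwise it is zero. We use this in two ways.
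\begin{itemize}
\item Suppose that $X$ is dense and open in the generic fiber of a model $\V$. The center of $\nu$ gives a cycle $[\nu]_\V$ on $\V_\kk$. We put $[\nu]_\V=0$ if $\nu$ has no center on $\V$.
\item Suppose that $X$ maps to $\bfT^K$. Define $\Gamma=\Trop(\nu)$ by $\langle u,\Gamma\rangle=\nu(\chi^u)$. The residues of the functions $t^{-\langle u,\Gamma\rangle}\chi^u$ define a $\kk(\nu)$-point of $\bfT$, and so a cycle $[\nu]_\bfT$. For a homomorphism $\pi:\bfT\to\bfT'$ we have $\pi_*[\nu]_\bfT=[\nu]_{\bfT'}$.
\end{itemize}

\begin{lem}\label{lem:val}
For every model $\V$ we have $[\V_\kk]=\sum_\nu\ell_\nu[\nu]_\V$, where $\nu$ runs over the divisorial valuations on $\V_K$. Only finitely many terms are nonzero.
\end{lem}
\begin{proof}
Let $Z$ be a component of $\V_\kk$, with generic point $\xi$ and multiplicity $a$. We may assume that $\V$ is affine. Choose $y_1,\dots,y_d\in\OO(\V)$ whose images form a transcendence basis of $\kk(Z)$. A polynomial in $R[y]$ with nonzero reduction is a unit at $\xi$. So every $\nu$ with center $\xi$ extends the Gauss valuation $\nu_0$ on $E=K(y)$.

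The valuation ring $V$ of $\nu_0$ is a localization of $R[y]$. Put $B=\OO(\V)\otimes_{R[y]}V$. Every nonzero element of $V$ is a unit times an element of $R$. Hence $B$ is torsion-free, and so flat, over $V$. The point $\xi$ is isolated in the closed fiber of $\Spec B$. After henselizing $V$, we therefore have $B\otimes_VV^h=C\times C'$, where $C$ is finite over $V^h$ and local with closed point $\xi$ \cite[Tag 04GG]{Stacks}. The module $C$ is free, and its closed fiber shows that its rank is $a\,[\kk(Z):\kk(y)]$.

We compute the rank again on the generic fiber. The ring $B\otimes_VE$ is the product of the rings $\OO_{\V_K,\eta}$, over the generic points $\eta$ at which the $y_i$ are algebraically independent. So the local factors of $B\otimes_VE^h$ are indexed by the divisorial valuations $\nu$ extending $\nu_0$. By \eqref{eq:stable}, the factor indexed by $\nu$ has dimension $\ell_\nu[\kk(\nu):\kk(y)]$.

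If this factor belongs to $C$, then $C$ maps into the valuation ring of $K(\eta)^h_\nu$ by integrality, and $\nu$ has center $\xi$. Conversely, if $\nu$ has center $\xi$, then the spectrum of that valuation ring maps to $\Spec(C\times C')$ with its closed point in $\Spec C$. So the factor belongs to $C$. We obtain
\[
a\,[\kk(Z):\kk(y)]=\sum_{\nu\text{ with center }\xi}\ell_\nu\,[\kk(\nu):\kk(y)],
\]
and it remains to divide by $[\kk(Z):\kk(y)]$.
\end{proof}

In particular, $[X_0]$ depends only on $[X]$, and does so additively. We may therefore speak of the limit of a cycle.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Identify $t^{-\Gamma}X$ with $X$. A divisorial valuation $\nu$ has a center on $\X_\Gamma$ exactly when $\Trop(\nu)=\Gamma$. So Lemma \ref{lem:val} gives
\begin{equation}\label{eq:init}
[\init_\Gamma X]=\sum_{\Trop(\nu)=\Gamma}\ell_\nu[\nu]_\bfT.
\end{equation}
Next, $\nu$ has a center on $\X$ lying in $Y_\tau$ exactly when $\nu(\chi^u)=0$ for $u\in\tau^\perp$ and $\nu(\chi^u)>0$ for all other $u\in\tau^\vee$. This says that $\Trop(\nu)\in\relint(\tau)$. The center is then given by the residues of the $\chi^u$ with $u\in\tau^\perp$, so $[\nu]_\X$ is the closure of $(\rho_\tau)_*[\nu]_\bfT$. A second use of Lemma \ref{lem:val} gives
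\[
[X_0]_\tau=\sum_{\Trop(\nu)\in\relint(\tau)}\ell_\nu\,(\rho_\tau)_*[\nu]_\bfT.
\]
Grouping the terms by $\Trop(\nu)$ and using \eqref{eq:init} yields the first formula.

By Proposition \ref{prop:known}(1) and (2), the term indexed by $\Gamma$ tropicalizes to $(\rho_\tau)_*\Star_\Gamma\Trop(X)$. This gives the second formula. It also identifies the nonzero terms, since a nonzero effective cycle has nonzero tropicalization. Finally, a facet on which $\rho_\tau$ is injective meets $\tau$ at most once.
\end{proof}

\section{Boundary strata, and improper intersections with skeleta}\label{sec:strata}

\subsection{The multiplicity of a stratum}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Subdivide $\Trop(X)$ so that each cell lies in a cone of $\Sigma$. Let $\Gamma\in\relint(\sigma)$, and let $P\ni\Gamma$ be a facet with $\rho_\sigma(v)\in\rho_\sigma(\Star_\Gamma P)$. Then $P$ contains $\Gamma+\epsilon(v+l)$ for some $l\in L_\R(\sigma)$ and all small $\epsilon>0$. These points lie in $\relint(\zeta)$, so $P\subseteq\zeta$. As $v$ is generic, $\rho_\sigma$ is injective on $P$. Moreover
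\[
[L_\Z(\zeta):L_\Z(P)+L_\Z(\sigma)]=[L_\Z(\rho_\sigma\zeta):\rho_\sigma L_\Z(P)].
\]
Hence $i_\Gamma(\Trop(X),\sigma;\zeta)$ is the weight of $(\rho_\sigma)_*\Star_\Gamma\Trop(X)$ at $\rho_\sigma(v)$.

The terms in Theorem \ref{thm:A} are effective, $X_0$ lies in $\Mbar$, and $\M_\sigma$ has pure dimension $d$. So we can write
\[
(\rho_\sigma)_*[\init_\Gamma X]=\sum_i d_{\Gamma,i}[Z_i],\qquad\text{with}\qquad a_i(X)=\sum_\Gamma d_{\Gamma,i}.
\]
By balancing and Proposition \ref{prop:known}(4), $\Trop(Z_i)$ has a constant weight $m_\zeta(Z_i)\ge0$ on $\rho_\sigma(\zeta)$. Tropicalizing gives
\begin{equation}\label{eq:localterm}
i_\Gamma(\Trop(X),\sigma;\zeta)=\sum_i d_{\Gamma,i}\,m_\zeta(Z_i).
\end{equation}
Summing over $\Gamma$ proves (1).

In (2), write $[\M_\sigma]=e[Z_1]$. Lemma \ref{lem:flat} gives $m_\zeta=e\,m_\zeta(Z_1)$. By \eqref{eq:localterm}, the multiplicity at $\Gamma$ equals $d_{\Gamma,1}/e$, which proves (2). Part (3) follows from Proposition \ref{prop:known}(3).
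\end{proof}

\subsection{Reducible strata}

Theorem \ref{thm:B}(1) shows that each vector $(a_i(X)-a_i(X'))_i$ in Theorem \ref{thm:C} is a relation among the $\Trop(Z_i)$. For the converse, we construct a cycle $D_i$ whose limit in $Y_\sigma$ is a multiple of $[Z_i]$. We then show that relations among the $\Trop(Z_i)$ give relations among the $\Trop(D_i)$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Step 1: Reduction to a ray.}
Choose a basis $e_1,e_2,\dots$ of $N$ such that $e_1\in\relint(\sigma)$ and $e_1,\dots,e_r$ span $L_\Z(\sigma)$. This gives $\bfT=\G_m\times\G_m^{r-1}\times Y_\sigma$, with coordinates $(x,z,y)$. For a subscheme of a torus defined over $\kk$, the initial degeneration at $e_1$ is $\G_m$ times the fiber at $x=0$ of its closure over $\A^1$. By Lemma \ref{lem:flat}, the closure of $\M$ in $\A^1\times\G_m^{r-1}\times Y_\sigma$ therefore meets $\{x=0\}$ in $\G_m^{r-1}\times\M_\sigma$.

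Let $\overline W\subseteq\A^1\times Y_\sigma$ be the reduced fiber of this closure over a general $\kk$-point $z$. It has pure dimension $d+1$, and $\dv(x)=\sum_i\mu_i[Z_i]$ on it, with all $\mu_i>0$. Put $W=\overline W\cap\{x\ne0\}$. This is a closed subvariety of $\M$, which we view inside $\bfT_1=\G_m\times Y_\sigma$. We have
\begin{equation}\label{eq:initW}
[\init_{e_1}W]=\sum_i\mu_i[\G_m\times Z_i].
\end{equation}
Since $\Trop(W)\cap\relint(\sigma)=\R_{>0}e_1$, Theorem \ref{thm:A} shows that the limit of a $d$-cycle on $W^K$ has the same coefficients along the $Z_i$ in $\overline W$ as in $\Mbar$. We write points of $\Trop(\bfT_1)$ as $\Gamma=(h,b)$, where $h$ corresponds to $x$ and $b=(b_j)$ to $y=(y_j)$.

\smallskip\noindent
\emph{Step 2: Separating the components.}
Choose $g_i\in\kk[\overline W]$ vanishing on $Z_j$ for $j\ne i$, but not on $Z_i$. After adding a general scalar multiple of $x$, we may assume that $g_i$ is a nonzerodivisor.

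Finitely many divisorial valuations $\nu$ on $W^K$ contribute to \eqref{eq:initW} through \eqref{eq:init}. Each is centered on $\overline W^R$ at the generic point of some $Z_i$. Then $\nu(g_i)=0$, and $\nu(g_j)>0$ for $j\ne i$. Replace the $g_j$ by powers, so that these positive values are at least $5$. We also arrange that $\ord_F(g_i)\ge5\ord_F(x)$ for each prime divisor $F$ of the normalization of $\overline W$ that lies over some $Z_j$ with $j\neq i$.

Let $W'\subseteq\bfT_1\times\G_m^s$ be the graph of $(g_1,\dots,g_s)$ over the locus where no $g_i$ vanishes. Let $\pi$ be the projection to $\bfT_1$. Call a facet of the fan $\Trop(W')$ \emph{horizontal} if $\pi$ is injective on it. A point $\Lambda$ lies on a horizontal facet if and only if $\pi_*[\init_\Lambda W']\ne0$.

By \eqref{eq:init}, the points of this kind over $e_1$ are the tropicalizations of the finitely many valuations above. Each has one $g_i$-coordinate equal to $0$ and the others at least $5$. We call this index $i$ the \emph{type} of the point, and of the horizontal facets containing it. By \eqref{eq:init} and \eqref{eq:initW}, the cycles $\pi_*[\init_\Lambda W']$ for the points $\Lambda$ of type $i$ add up to $\mu_i[\G_m\times Z_i]$.

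Choose an integer $C\ge2$, and put $\Omega=\{(h,b):h>0,\ C|b_j|<h\text{ for all }j\}$. For large $C$, every horizontal facet $P$ whose image meets $\Omega$ has the following properties.
\begin{itemize}
\item The cone $\pi(P)$ contains $e_1$, so $P$ has a type $i$. Inside $\Omega$, the cone $\pi(P)$ agrees with $\Star_{e_1}\pi(P)$.
\item On $P\cap\pi^{-1}(\Omega)$, the $g_i$-coordinate is less than $h$, and the other $g_j$-coordinates exceed $4h$.
\end{itemize}
Suppose that $\Gamma=(h,b)\in\Omega$ lies in no rational subspace of dimension $d$. The first property and Proposition \ref{prop:known} give
\begin{equation}\label{eq:typeweight}
\sum_{\substack{P\text{ of type }i\\ \Gamma\in\pi(P)}}m_P\,[L_\Z(\pi P):\pi L_\Z(P)]=\mu_i\,m_b(Z_i),
\end{equation}
where $m_b(Z_i)\geq 0$ is the weight of $\Trop(Z_i)$ at $b$.

\smallskip\noindent
\emph{Step 3: The cycles $D_i$ and their limits.}
Put
\[
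Q=\prod_j(1+ty_j)(1+ty_j^{-1}),\qquad H=\frac{t^{C+1}}{xQ^C},\qquad G_i=\frac{tx^2}{g_i},
\]
\[
f_i=1+\frac{H}{1+G_i}=\frac{xQ^C(g_i+tx^2)+t^{C+1}g_i}{xQ^C(g_i+tx^2)},
\]
and let $D_i$ be the divisor of $f_i$ on $W^K$. At $t=0$, the numerator and the denominator both reduce to the nonzerodivisor $xg_i$. So they cut out flat families in $\overline W^R$ with the same special fiber. Hence the divisor of $f_i$ on $\overline W^K$ has limit zero.

Let $F$ be a prime divisor of the normalization of $\overline W^K$ lying over $Z_j^K$. Then $\ord_F(H)=-\ord_F(x)$. If $j=i$, then $\ord_F(G_i)>0$, so $\ord_F(f_i)=-\ord_F(x)$. If $j\ne i$, then $\ord_F(G_i)\le-3\ord_F(x)$, so $\ord_F(f_i)=0$. The divisor of $f_i$ on $\overline W^K$ is therefore $\overline{D_i}-\mu_i[Z_i^K]$. Thus $D_i$ has limit $\mu_i[Z_i]$ in $\overline W$.

\smallskip\noindent
\emph{Step 4: Their tropicalizations.}
After scaling, any relation has the form $\sum_in_i\mu_i\Trop(Z_i)=0$ with $n_i\in\Z$. Put $f=\prod_if_i^{n_i}$ and $D=\sum_in_iD_i$. It suffices to show that $\Trop(D)=0$. Indeed, we can then take $X$ and $X'$ to be the zero schemes on $W^K$ of the numerator and denominator of $f$.

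Choose a general homomorphism $q:\bfT_1\to\G_m^{d+1}$. It is injective on each cone of $\Trop(W)$, so $q|_W$ is proper by the valuative criterion, and hence finite. It also sends distinct affine spans of facets of $\Trop(D)$ to distinct hyperplanes. So it suffices to show that $q_*\Trop(D)=0$.

We have $q_*D=\dv(\Nm f)$, where $\Nm$ is the norm \cite[Prop. 1.4]{Ful}. The tropicalization of this divisor is the weighted corner locus of the piecewise affine function
\begin{equation}\label{eq:norm}
w\longmapsto\nu_w(\Nm f)=\sum_{\nu\text{ extending }\nu_w}[\kk(\nu):\kk(\nu_w)]\,\nu(f).
\end{equation}
Here we used \eqref{eq:stable}. We show that this function vanishes on the dense set of $w$ for which $1,w_1,\dots,w_{d+1}$ are linearly independent over $\Q$.

Let $\nu$ extend such a $\nu_w$. Let $\Lambda\in\Trop(W')$ be its tropicalization, and put $\Gamma=\pi(\Lambda)=(h,b)$. Since $q(\Gamma)=w$, the point $\Lambda$ is interior to a horizontal facet $P$, and its coordinates are rational combinations of the $w_j$. In particular, $ty_j^{\pm1}$ and $G_i$ have nonzero valuation. Hence $\nu(1+G_i)=\min(0,\nu(G_i))$, and
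\[
\nu(H)=\phi(\Gamma):=C+1-h+C\sum_j\max(0,|b_j|-1).
\]
This number is a rational combination of the $w_j$ plus an integer congruent to $1$ modulo $C$, so it is nonzero.

If $\phi(\Gamma)>0$, then $\nu(f_i)=0$ for all $i$. If $\phi(\Gamma)<0$, then $h>1$ and $\Gamma\in\Omega$, so $P$ has a type $i$. By Step 2 we have $\nu(G_i)>0$, and $\nu(G_j)<1-2h<\phi(\Gamma)$ for $j\ne i$. Thus $\nu(f_i)=\phi(\Gamma)$ and $\nu(f_j)=0$, which gives $\nu(f)=n_i\phi(\Gamma)$.

By \eqref{eq:init}, the degrees $[\kk(\nu):\kk(\nu_w)]$ of the valuations with a given $\Lambda$ add up to the degree of $q\pi$ on $\init_\Lambda W'$. By Proposition \ref{prop:known}, this degree is
\[
m_P\,[L_\Z(\pi P):\pi L_\Z(P)]\cdot\delta_\Gamma,\qquad\text{where }\delta_\Gamma=[\Z^{d+1}:qL_\Z(\pi P)].
\]
The factor $\delta_\Gamma$ depends only on $\Gamma$, because $L_\R(\pi P)$ is the smallest rational subspace containing $\Gamma$. By \eqref{eq:typeweight}, each $\Gamma$ with $\phi(\Gamma)<0$ contributes
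\[
\phi(\Gamma)\,\delta_\Gamma\sum_in_i\mu_i\,m_b(Z_i)=0
\]
to \eqref{eq:norm}. So \eqref{eq:norm} vanishes identically.
\end{proof}

\section{Degenerations in toroidal embeddings}\label{sec:toroidal}

Let $\varphi:\U\to U^R_\zeta$, $p$, $X$ and $\sigma$ be as in Theorem \ref{thm:D}, and put $d=\dim\zeta-r$.

\begin{definition}\label{def:local}
For $\Gamma\in N_\R$, let $m_p(\Gamma)$ be the sum of the coefficients of the cycle $\sum_\nu\ell_\nu[\nu]_\bfT$. Here $\nu$ runs over the divisorial valuations on $X$ with center $p$ and with $\Trop(\nu)=\Gamma$. The \emph{local tropicalization} $\Trop_p(X)$ is the weighted $d$-dimensional complex whose weight function agrees with $m_p$ outside a polyhedral set of dimension less than $d$.
\end{definition}

If $\varphi$ is the identity, \eqref{eq:init} shows that these are the usual weights of $\Trop(X)$ on $\relint(\zeta)$. In general the complex exists, and can be computed as follows.

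Choose generators $g_1,\dots,g_s$ of $\OO(\U)$ as an algebra over $\OO(U_\zeta^R)$ that vanish at $p$, but on no component of $X$. This can be arranged by subtracting constants and adding general multiples of a character $\chi^u$ with $0\ne u\in\zeta^\vee$. We obtain a closed embedding $\U\subseteq U^R_{\zeta'}$, where $\zeta'=\zeta\times\R^s_{\ge0}$, which sends $p$ to the fixed point. Let $X'$ be the intersection of $X$ with the dense torus, and let $\pi$ be the projection to $\bfT$.

Subdivide $\Trop(X')$ compatibly with the faces of $\zeta'$. Call a facet \emph{inner} if its relative interior lies in $\relint(\zeta')$. A valuation has center $p$ exactly when its tropicalization lies in $\relint(\zeta')$. So by \eqref{eq:init}, the cycle in Definition \ref{def:local} is the sum of the $\pi_*[\init_\Lambda X']$ over the points $\Lambda\in\relint(\zeta')$ above $\Gamma$. Proposition \ref{prop:known} now gives
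\begin{equation}\label{eq:inner}
\Trop_p(X)=\pi_*\Big(\sum_{P\text{ inner}}m_P\,P\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $a$ be the coefficient of $[Z_\sigma]$. If $d=0$, both sides count, with multiplicity, the points of $X$ that specialize to $p$.

Let $d>0$. Shrink $\U$ around $p$ so that $\varphi^{-1}(\overline Y_\sigma)=Z_\sigma$. By taking $u\in\sigma^\perp$ in the construction above, we may assume that no $g_j$ vanishes on $Z_\sigma$. Put $\sigma'=\sigma\times\{0\}$ and $Z'=Z_\sigma\cap Y_{\sigma'}$.

By \eqref{eq:inner}, the sum in the theorem equals
\begin{equation}\label{eq:pairs}
\sum_{(\Lambda,P)}m_P\,[N/L_\Z(\sigma):\rho_\sigma\pi L_\Z(P)].
\end{equation}
Here $P$ is an inner facet on which $\rho_\sigma\pi$ is injective, $\Lambda\in P$ lies over $\relint(\sigma)$, and $\rho_\sigma(v)\in\rho_\sigma\pi(\Star_\Lambda P)$.

For such a pair, $\Lambda$ lies in the relative interior of a face $\tau=\sigma\times\eta$ of $\zeta'$, and $\rho_\tau$ is injective on $P$. By Theorem \ref{thm:A}, the limit meets $Y_\tau$ in dimension $d$. This intersection lies in $Z_\sigma$. If $\eta\ne0$, some $g_j$ would vanish on it, and hence on $Z_\sigma$. Therefore $\tau=\sigma'$.

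Now let $\Lambda\in\relint(\sigma')$. Near $\Lambda$, the cone $\zeta'$ agrees with $\zeta'+L_\R(\sigma')$. So the relative interior of $\rho_{\sigma'}(\Star_\Lambda P)$ lies in the interior of $\rho_{\sigma'}(\zeta')$ when $P$ is inner, and is disjoint from it otherwise. Theorem \ref{thm:A} gives
\[
\sum_{\Lambda\in\relint(\sigma')}(\rho_{\sigma'})_*\Star_\Lambda\Trop(X')=a\Trop(Z').
\]
Restrict this identity to the interior of $\rho_{\sigma'}(\zeta')$, push it forward to $N_\R/L_\R(\sigma)$, and take the weight at $w=\rho_\sigma(v)$. The left side becomes \eqref{eq:pairs}.

To evaluate the right side, apply \eqref{eq:inner} to the \'etale chart $Z_\sigma\to\overline Y_\sigma$, after base change to the valuation ring of the Hahn series field $\kk((t^\R))$. The result is $a$ times $\sum_\nu[\kk(\nu):\kk(\nu_w)]$, summed over the extensions $\nu$ of the Gauss valuation $\nu_w$ that have center $p$. The center of $\nu_w$ is the fixed point of $\overline Y_\sigma$. Since the chart is \'etale, the map from the spectrum of the henselized valuation ring of $\nu_w$ has exactly one lift through $p$. So there is exactly one such $\nu$, and it has residue degree $1$. Thus \eqref{eq:pairs} equals $a$.
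\end{proof}

\part{From the limit cycle to the limit scheme}\label{part:scheme}

\section{Background 2: Models with reduced special fiber}\label{sec:bg2}

Call a model \emph{good} if its generic fiber is normal and its special fiber is reduced. We use three known results.
\begin{itemize}
\item \textbf{Reduced fiber theorem.} Since $K$ is algebraically closed, the normalization of a reduced model is finite over it, and is a good model \cite[Sec. 2]{BLR}, \cite[Thm. 3.5.5]{Tem}. If an affine model has reduced special fiber, its completed coordinate ring is the ring of power-bounded elements of the associated affinoid algebra \cite[Prop. 1.1]{BLR}.
\item \textbf{Riemann extension.} On a normal Berkovich space, a bounded analytic function extends across a nowhere dense closed analytic subset \cite[Prop. 3.3.14]{Ber}.
\item \textbf{Grothendieck's connectedness theorem.} Let $A$ be a complete noetherian local domain of dimension $d+1$, and let $f$ be a nonunit. Then $\Spec(A/f)$ cannot be disconnected by removing a closed subset of dimension less than $d-1$ \cite[Exp. XIII, Thm. 2.1]{SGA2}.
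\end{itemize}

\begin{lem}\label{lem:connected}
Let $\V$ be a good model with $d$-dimensional fibers, and let $V^\circ\subseteq\V_K$ be dense and open. The following are equivalent.
\begin{enumerate}
\item $\V_\kk$ is connected.
\item Any two components of $\V_\kk$ are joined by a chain of components in which consecutive ones meet in dimension $d-1$.
\item The set of points of $(V^\circ)^{\an}$ that have a center on $\V$ is connected.
\end{enumerate}
\end{lem}
\begin{proof}
The points of $\V_K^{\an}$ with a center form the generic fiber of the formal completion of $\V$. Idempotent functions on it are power-bounded, so they correspond to idempotents on $\V_\kk$. By Riemann extension, restricting to $V^\circ$ creates no new idempotents. Hence (1) and (3) are equivalent.

Clearly (2) implies (1). For the converse, a flat $R$-scheme of finite type is finitely presented. So $\V$ descends to a flat scheme over a noetherian local subring of $R$ that contains $t$ and is dominated by $R$. Base change from this subring to a complete discrete valuation ring that dominates it and has algebraically closed residue field. The generic fiber remains normal, and the special fiber remains reduced. Conditions (1) and (2) are unchanged, since they concern the geometric special fiber.

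The new total space is excellent, and it is normal by Serre's criterion. Its completed local rings at closed points of the special fiber are therefore domains of dimension $d+1$. By Grothendieck's theorem, any two components through such a point are joined by a chain as in (2). Together with (1), this gives (2).
\end{proof}

\section{Reducedness and tropical connectedness}\label{sec:reduced}

\begin{notation}
Keep the hypotheses of Theorem \ref{thm:E}. Let $S$ be the set of $r$-dimensional cones with $a_\sigma>0$, and let $Z=\bigcup_{\sigma\in S}\Mbar_\sigma$ with its reduced structure. Thus $Z=(X_0)_{\mathrm{red}}$. For $\tau\in\Sigma$, let $U'_\tau\subseteq U_\tau$ be the open subset corresponding to the faces of $\tau$ of dimension at most $r'$. A point of $X^{\an}$ has a center in $U'_\tau$ exactly when its tropicalization lies in $\tau\cap\Sigma_{r'}$.
\end{notation}

\begin{lem}\label{lem:glue}
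If $\sigma,\sigma'\in S$ lie in a common cone and $\eta$ is the smallest such cone, then $\Mbar_\sigma\cap\Mbar_{\sigma'}=\Mbar_\eta$ as schemes. Otherwise the intersection is empty. Morphisms from the $\Mbar_\sigma$, $\sigma\in S$, to a scheme glue to a morphism from $Z$ if they agree on these intersections.
\end{lem}
\begin{proof}
On an affine chart $U_\tau$, the ring of $\overline Y_\sigma$ has as a basis the characters in $\tau^\vee\cap\sigma^\perp$. This gives the statement about intersections for orbit closures. Character by character, it also shows that
\[
0\to\OO_{\bigcup_{\sigma\in S}\overline Y_\sigma}\to\prod_{\sigma}\OO_{\overline Y_\sigma}\to\prod_{\sigma,\sigma'}\OO_{\overline Y_\sigma\cap\overline Y_{\sigma'}}
\]
is exact. Pull back along the flat map $\bfT\times\Mbar\to Y_\Sigma$, under which the preimage of $\overline Y_\sigma$ is $\bfT\times\Mbar_\sigma$. We find that $\Mbar\cap\bigcup_{\sigma\in S}\overline Y_\sigma$ is reduced, so it equals $Z$, and that the same sequence is exact for $Z$ and its strata. This implies the gluing statement.
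\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Assume (a). Then every $a_\sigma$ is at most $1$, and $\X$ is a good model. The components of $X_0\cap U_\tau$ all contain the nonempty stratum $\M_\tau$, so $X_0\cap U_\tau$ is connected. By Lemma \ref{lem:connected}(2), it stays connected when we remove the strata of codimension greater than $r'$, because they have dimension at most $d-2$. Thus $X_0\cap U'_\tau$ is connected. By Lemma \ref{lem:connected}(3), so is the preimage of $\tau\cap\Sigma_{r'}$ in $X^{\an}$. Its image is $\Trop(X)\cap\tau\cap\Sigma_{r'}$, which proves (b).

Now assume (b) and the hypothesis on initial degenerations. Each component of $X$ has nonempty limit, since $\X$ is proper. As all $a_\sigma\le1$, additivity of limits shows that $X$ is generically reduced, and hence reduced. Let $n:\widetilde\X\to\X$ be the normalization. It is a good model, and it contains the normalization $\widetilde X$ of $X$. Write $\widetilde X_0$ for its special fiber.

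Lemma \ref{lem:val} gives $n_*[\widetilde X_0]=[X_0]$. So the components of $\widetilde X_0$ are indexed by $S$, and each maps finitely and birationally onto the corresponding $\Mbar_\sigma$. These maps are isomorphisms, because $\Mbar_\sigma$ is normal. Let $j_\sigma:\Mbar_\sigma\to\widetilde X_0$ be their inverses.

\smallskip\noindent
\emph{Claim 1. For every $\tau$, the preimage of $U'_\tau$ in $\widetilde X_0$ is connected.}

Let $\Gamma\in\Trop(X)\cap\Sigma_{r'}$. By Lemma \ref{lem:val}, the special fiber of the normalization of $\X_\Gamma$ pushes forward to $[\init_\Gamma X]$, under a finite map. This cycle is prime, so that special fiber is irreducible. By Lemma \ref{lem:connected}, the fiber of $\widetilde X^{\an}\to N_\R$ over $\Gamma$ is connected.

The map $\widetilde X^{\an}\to N_\R$ is proper. Hence the preimage of the connected set $\Trop(X)\cap\tau\cap\Sigma_{r'}$ is connected. The claim follows from Lemma \ref{lem:connected}, applied to the preimage of $(U'_\tau)^R$ in $\widetilde\X$.

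\smallskip\noindent
\emph{Claim 2. If $\sigma,\sigma'\in S$ are faces of $\tau$, then $j_\sigma=j_{\sigma'}$ on $\Mbar_\tau$.}

By Claim 1 and Lemma \ref{lem:connected}(2), there is a chain of faces of $\tau$ in $S$, from $\sigma$ to $\sigma'$, along which consecutive components of $\widetilde X_0$ meet in dimension $d-1$. It suffices to treat one consecutive pair $\sigma\neq\sigma'$. Then $j_\sigma$ and $j_{\sigma'}$ agree on a closed subset of dimension $d-1$ of $\Mbar_\sigma\cap\Mbar_{\sigma'}=\Mbar_\eta$. This stratum is integral and has dimension at most $d-1$. So the two maps agree on all of it. Since $\eta$ is a face of $\tau$, we have $\Mbar_\tau\subseteq\Mbar_\eta$, and the claim follows.

\smallskip
By Claim 2 and Lemma \ref{lem:glue}, the $j_\sigma$ glue to a section of $\widetilde X_0\to Z$. This section is a surjective closed immersion into a reduced scheme, so it is an isomorphism. Thus $\widetilde X_0\to X_0$ is a closed immersion.

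By Nakayama's lemma, the cokernel of the injection $\OO_\X\to n_*\OO_{\widetilde\X}$ vanishes along $X_0$. Its support is closed and $\X$ is proper over $R$, so the cokernel is zero. Hence $\X=\widetilde\X$ is a good model, which is (a).
\end{proof}

\begin{ex}
In the situation of Theorem \ref{thm:E}, let $\bfT$ be the torus of a projective space, and suppose that the cones of $\Sigma$ are defined by inequalities $\Gamma_i\le\Gamma_j$. This is the case for wonderful compactifications of hyperplane arrangements. Suppose that $X$ is a linear space. We check that $X_0$ is reduced.

All nonempty initial degenerations of $X$ are linear, hence integral. The set $\Trop(X)$, the cones of $\Sigma$ and the translates of their spans are tropically convex. So their intersections are connected. This gives the second half of (b), with $r'>m$.

For small $\epsilon>0$, each facet $P$ counted in $\sum_\Gamma i_\Gamma(\Trop(X),\sigma;\zeta)$ gives its own isolated point of the connected set $\Trop(X)\cap(\epsilon v+L_\R(\sigma))$. So there is at most one such facet, and it has weight $1$. The lattices $L_\Z(P)$ and $L_\Z(\sigma)$ are generated by the indicator vectors of the blocks of two set partitions. Their sum is saturated, because the incidence matrix of a bipartite graph is totally unimodular. Hence $a_\sigma\le1$, and Theorem \ref{thm:E} applies. For the permutohedral fan, this conclusion is contained in \cite{EFL}.
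\end{ex}

\end{document}
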